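\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\title{A note on tamed Euler approximations\\ with discontinuous one-sided Lipschitz drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tamed Euler scheme is shown to converge with strong order one half, in every $\mathcal L^p$ and uniformly in time, for stochastic differential equations whose drift is one-sided Lipschitz with polynomial growth and whose diffusion coefficient is Lipschitz. The drift need not be continuous, the noise may be degenerate, and the dimension is arbitrary. This order is optimal, whereas the order previously available in this generality is one quarter. The result holds for coefficients that are constant or $1/2$-H\"older continuous in time. For coefficients that are only measurable in time, it holds up to a logarithmic factor. Under local assumptions, every order below one half is obtained almost surely.
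\end{abstract}

\section{Introduction}

A stochastic differential equation (SDE) with a one-sided Lipschitz drift and a Lipschitz diffusion coefficient is well posed even if the drift grows superlinearly or, with the usual convexification, jumps. Its explicit Euler approximations, on the other hand, can have diverging moments \cite{HJK-div}. Hutzenthaler, Jentzen and Kloeden \cite{HJK} removed this defect by taming the drift, and proved strong order $1/2$ for drifts with a polynomially growing derivative. Sabanis \cite{S13} proved $\mathcal L^p$ convergence of a family of tamed schemes, without a rate, when the drift is only locally one-sided Lipschitz. To obtain order $1/2$ he added, to the global form of his assumptions, the polynomial Lipschitz condition
\begin{equation}\label{polylip}
|b(t,x)-b(t,y)|\le L(1+|x|^l+|y|^l)|x-y| .
\end{equation}
The same condition is used in his extension to superlinear diffusion coefficients \cite{S16}.

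Without \eqref{polylip}, the general estimates known to us stop at order $1/4$. Gy\"ongy \cite[Theorem 2.6]{G98} obtained almost sure convergence of the Euler scheme with any order below $1/4$ under local monotonicity. Strong order $1/4$ was proved for a split-step scheme by Bastani and Tahmasebi \cite{BT}, and for the backward Euler scheme for multivalued SDEs by Eisenmann, Kov\'acs, Kruse and Larsson \cite{EKKL}. It is also the order of the recent Wasserstein bound of Lytras, Makras and Sabanis \cite{LMS} for a tamed subgradient Langevin algorithm. The results that reach or approach $1/2$ for discontinuous drifts rely on non-degenerate noise. Ngo and Taguchi \cite{NT} obtain order $1/2$ in $\mathcal L^1$ for a class of bounded one-sided Lipschitz drifts under uniform ellipticity. Dareiotis, Gerencs\'er and L\^e \cite{DGL} obtain every order below $1/2$ for bounded measurable drifts, again under ellipticity. Piecewise regular drifts, with noise that does not degenerate across the discontinuities, are treated in \cite{HG,MSY,SS} for tamed schemes in dimension one and in \cite{MRY} for the Euler scheme in higher dimensions.

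In this article we show that \eqref{polylip} can be replaced by polynomial growth of $b$, with no loss of order and no non-degeneracy assumption (Theorem \ref{mainthm}). When nothing beyond measurability is assumed in the time variable, we lose a factor $\log n$ (Theorem \ref{measthm}). Under exactly the hypotheses of the main theorem of \cite{S13}, we obtain almost sure convergence with every order below $1/2$, which also doubles Gy\"ongy's exponent (Corollary \ref{maincor}).

The order $1/4$ arises because the scheme evaluates the drift at a point that lags behind it by about $n^{-1/2}$. We compare the drifts of the solution and of the scheme with the drift evaluated near their midpoint, in the spirit of Minty's use of test points for monotone maps \cite{Minty}. This moves the lag into a quadrature error for a merely measurable function of a Wiener process. We then cut time into random blocks on which that quadrature is exactly unbiased. The blocks are built with the splitting technique of Nummelin \cite{Num} and Athreya and Ney \cite{AN}, and the unbiasedness is that of a randomly shifted grid \cite{CP}. The randomisation occurs only in the proof, and the scheme is unchanged. For measurable time dependence, the blocks are replaced by a form of maximal agreement coupling \cite{EKRR,Vol}.

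We end the section with notation. The Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, the scalar product of $x,y\in\R^d$ is $xy$, and $[x]$ is the integer part of $x$. We write $\|\xi\|_q=(\E|\xi|^q)^{1/q}$, and $\mathbb L^q$ for the nonnegative $q$-integrable functions on $[0,T]$. Constants $C$, $C_q$ may change from line to line and never depend on $n$. For a random variable $\xi$ and a number $a>0$, both of which may depend on $n$ and on other indices,
\[
\xi=O(a)\quad\text{means}\quad \|\xi\|_q\le C_q\,a\ \text{ for every }q\ge1,
\]
with $C_q$ independent of all those indices. By the inequalities of H\"older and Minkowski, $O(a)O(a')=O(aa')$, and a sum of $k$ terms $O(a)$ is $O(ka)$. BDG stands for the Burkholder--Davis--Gundy inequality.

\section{Main Result}

Fix $T>0$ and a filtered probability space $(\Omega,\F,\{\F_t\}_{t\ge0},\mathbb P)$ with the usual conditions, carrying an $m$-dimensional Wiener martingale $W$. Let $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times m}$ be Borel functions, and let $X(0)$ be $\F_0$-measurable. We consider
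\begin{equation}\label{sde}
dX(t)=b(t,X(t))\,dt+\sigma(t,X(t))\,dW(t),\qquad t\in[0,T],
\end{equation}
and the tamed Euler scheme
\begin{equation}\label{tem}
dX_n(t)=b_n(t,X_n(\kappa(t)))\,dt+\sigma(t,X_n(\kappa(t)))\,dW(t),\qquad X_n(0)=X(0).
\end{equation}
Here $\kappa(t)=\kappa_n(t)=[nt]/n$ and $b_n=b/(1+n^{-\alpha}|b|)$ with $\alpha\in(0,\infty)$, so that
\begin{equation}\label{taming}
|b_n|\le\min(n^\alpha,|b|),\qquad |b-b_n|\le n^{-\alpha}|b|^2 .
\end{equation}
The range in \cite{S13} is $\alpha\le1/2$, and $\alpha=1$ is the scheme of \cite{HJK}. Where stated, we also allow $\alpha=\infty$, meaning the classical scheme with $b_n=b$ and $n^{-\alpha}=0$. Throughout, $h=1/n$.

All assumptions are required for every $s,t\in[0,T]$. The first four are those of \cite{S13}.

\medskip
\noindent\textbf{A-1.} For some $K>0$ and all $x$, \ $2xb(t,x)\vee|\sigma(t,x)|^2\le K(1+|x|^2)$.

\medskip
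\noindent\textbf{A-2.} For each $R>0$ there is $L_R>0$ such that, whenever $|x|,|y|\le R$,
\[
2(x-y)(b(t,x)-b(t,y))\vee|\sigma(t,x)-\sigma(t,y)|^2\le L_R|x-y|^2 .
\]

\noindent\textbf{A-3.} For each $R,p>0$ there is $N_R\in\mathbb L^p$ with $\sup_{|x|\le R}|b(t,x)|\le N_R(t)$.

\medskip
\noindent\textbf{A-4.} $X(0)$ has finite moments of all orders.

\medskip
\noindent\textbf{A-5.} There are $L,l\ge1$ such that, for all $x,y$, we have $|b(t,x)|\le L(1+|x|^l)$ and
\[
(x-y)(b(t,x)-b(t,y))\vee|\sigma(t,x)-\sigma(t,y)|^2\le L|x-y|^2 .
\]

\noindent\textbf{A-6.} With the same $L$ and $l$, for all $x,y$,
\[
(x-y)(b(t,x)-b(s,y))\vee|\sigma(t,x)-\sigma(s,y)|^2\le L|x-y|^2+L(1+|x|^l+|y|^l)|t-s| .
\]

Condition \textbf{A-5} implies \textbf{A-2} and \textbf{A-3}. It also implies \textbf{A-6} for time-independent coefficients. After enlarging $L$ and $l$, it implies \textbf{A-6} for coefficients that are $1/2$-H\"older in $t$ with a H\"older constant of polynomial growth in $x$.

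\begin{remark}\label{solution}
These conditions do not guarantee a solution in the literal sense: take $\sigma=0$, $X(0)=0$ and $b=\one_{(-\infty,0)}-\one_{[0,\infty)}$. As is customary for discontinuous equations \cite{Fil}, set
\[
\bar b(t,x)=\bigcap_{\varepsilon>0}\overline{\operatorname{conv}}\,\{b(t,y):|y-x|<\varepsilon\}.
\]
A \emph{solution} of \eqref{sde} is a continuous adapted process with $dX=B\,dt+\sigma(t,X)\,dW$, where $B$ is progressively measurable and $B(t)\in\bar b(t,X(t))$ for almost all $(t,\omega)$. A literal solution is a solution, and the two notions agree if $b$ is continuous in $x$. Since $b(t,\cdot)$ is locally bounded, the inequalities in \textbf{A-1}, \textbf{A-2}, \textbf{A-5} and \textbf{A-6} remain true (in open balls, for \textbf{A-2}) when values of $b$ are replaced by elements of $\bar b$. Under \textbf{A-1}--\textbf{A-4} there is a unique solution, by Lemma \ref{exist}.
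\end{remark}

\begin{theorem}\label{mainthm}
Assume \textbf{A-1} and \textbf{A-4}--\textbf{A-6}. For every $p>0$ there is a constant $C$ such that, for all $n\ge1$,
\[
\E\Big[\sup_{0\le t\le T}|X(t)-X_n(t)|^p\Big]\le C\,n^{-p\min(\alpha,1/2)} .
\]
\end{theorem}

\begin{theorem}\label{measthm}
Assume \textbf{A-1}, \textbf{A-4} and \textbf{A-5}. For every $p>0$ there is a constant $C$ such that, for all $n\ge2$,
\[
\E\Big[\sup_{0\le t\le T}|X(t)-X_n(t)|^p\Big]\le C\big(n^{-\alpha}+n^{-1/2}\log n\big)^p .
\]
\end{theorem}

\begin{corollary}\label{maincor}
Assume \textbf{A-1}--\textbf{A-4} and let $\alpha\in(0,\infty]$. For every $\gamma<\min(\alpha,1/2)$,
\[
\lim_{n\to\infty}n^{\gamma}\sup_{0\le t\le T}|X(t)-X_n(t)|=0\qquad\text{almost surely.}
\]
If the coefficients do not depend on $t$, then $n^{\min(\alpha,1/2)}\sup_{t\le T}|X(t)-X_n(t)|$ is moreover bounded in probability.
\end{corollary}

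For $\alpha\le1/2$, Corollary \ref{maincor} and the moment bounds of Section \ref{sec:moments} give back the main theorem of \cite{S13}. No $\mathcal L^p$ rate is possible under \textbf{A-1}--\textbf{A-4} alone, by the examples in \cite{JMY}. We do not know whether the factor $\log n$ in Theorem \ref{measthm} is necessary.

\begin{remark}
The exponent in Theorem \ref{mainthm} is optimal. For $b=1$ and $\sigma=0$, the error at time $T$ is $T/(1+n^\alpha)$. For $b=0$, $\sigma(x)=x$ and $X(0)=T=1$, one has $\E|X(1)-X_n(1)|^2=e-(1+1/n)^n\sim e/(2n)$.

The growth condition in \textbf{A-5} cannot simply be deleted either. Let $b(x)=-\exp(e^x)$ and $\sigma=0$, and let $X(0)$ be standard exponential. If $X(0)\ge1+\log\log(2n^\alpha)$, the solution falls by $1$ within time $n^{-\alpha}/2$, while the scheme moves by at most $1/2$. For large $n$, the error is therefore at least $1/2$ with probability at least $1/(e\log(2n^\alpha))$.
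\end{remark}

\section{Moment bounds}\label{sec:moments}

The results of this section use standard arguments. For $R>0$ let $\varphi_R(x)=1\wedge(R+1-|x|)^+$, $b^R=\varphi_Rb$ and $\sigma^R=\varphi_R\sigma$. Under \textbf{A-1}--\textbf{A-3}, the pair $(b^R,\sigma^R)$ satisfies \textbf{A-1} with the same $K$, and $\sigma^R$ is bounded and Lipschitz in $x$, uniformly in $t$. Write
\[
b^R(t,x)-b^R(t,y)=\varphi_R(x)(b(t,x)-b(t,y))+(\varphi_R(x)-\varphi_R(y))b(t,y),
\]
where by symmetry $|y|\le|x|$. It follows that, with $N=1+L_{R+1}+N_{R+1}$,
\begin{equation}\label{cutoff}
|b^R(t,x)|\le N(t),\qquad (x-y)(b^R(t,x)-b^R(t,y))\le N(t)|x-y|^2 .
\end{equation}
By \textbf{A-3}, $N$ can be chosen in $\mathbb L^q$ for any given $q<\infty$.

The next lemma is in essence known \cite{Cepa,Krylov,Pet}. We include a proof for the present assumptions.

\begin{lemma}\label{exist}
Under \textbf{A-1}--\textbf{A-4}, equation \eqref{sde} has a unique solution, and $\sup_{t\le T}|X(t)|$ has finite moments of all orders.
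\end{lemma}

\begin{proof}
By \textbf{A-2}, It\^o's formula and Gronwall's lemma, two solutions agree until one of them leaves a given ball. This proves uniqueness.

Let $Y_n$ be the classical Euler scheme for $(b^R,\sigma^R)$, and take $N\in\mathbb L^2$ in \eqref{cutoff}. Then $\E|Y_n(t)-Y_n(\kappa_n(t))|^2\le C/n$. Let $f(t)=\E\sup_{s\le t}|Y_n(s)-Y_k(s)|^2$. It\^o's formula, \eqref{cutoff} and BDG give
\[
f(t)\le C\int_0^tN(s)f(s)\,ds+C(n\wedge k)^{-1/2}.
\]
Hence $Y_n$ converges in mean square, uniformly in time, to a continuous adapted process $X^R$. Along a subsequence, $Y_n(\kappa_n(t))\to X^R(t)$ for almost all $(t,\omega)$, and $b^R(t,Y_n(\kappa_n(t)))$ converges weakly in $L^2(dt\times d\mathbb P)$ to a progressively measurable $B$. By Mazur's lemma, $B$ is an almost everywhere limit of convex combinations of tails of this sequence. Thus $B(t)\in\overline{b^R}(t,X^R(t))$ almost everywhere, and $X^R$ solves the equation with coefficients $(b^R,\sigma^R)$.

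By \textbf{A-1}, \textbf{A-4}, BDG and Gronwall's lemma, all moments of $\sup_t|X^R(t)|$ are bounded uniformly in $R$. For $R'>R$, the processes $X^R$ and $X^{R'}$ agree until they leave the ball of radius $R$. They therefore patch together to a solution on $[0,T]$, with the same moment bounds.
\end{proof}

\begin{lemma}\label{moments}
Assume \textbf{A-1} and \textbf{A-4}. If $\alpha\le1/2$, or if $\alpha<\infty$ and \textbf{A-5} holds, then $\sup_{t\le T}|X_n(t)|=O(1)$.
\end{lemma}

\begin{proof}
Let $Y$ be the scheme \eqref{tem} with $b_n$ replaced by $\tilde b_n=b_n\min(1,n^{1/2}/|b_n|)$. We bound $Y$ by the argument of \cite{S13}. Fix $q\ge2$ and put $f(t)=\|\sup_{s\le t}|Y(s)|^2\|_q$, which is finite. Since $\tilde b_n$ is $b$ times a factor in $[0,1]$,
\[
2Y(s)\tilde b_n(s,Y(\kappa(s)))\le K(1+|Y(\kappa(s))|^2)+2n^{1/2}|Y(s)-Y(\kappa(s))| .
\]
By BDG, the right side has $\mathcal L^q$ norm at most $C(1+f(s))$. It\^o's formula, BDG and Young's inequality give $f(t)\le C+C\int_0^tf(s)\,ds$. Hence $\sup_t|Y(t)|=O(1)$. If $\alpha\le1/2$, then $Y=X_n$.

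Otherwise, \textbf{A-5} shows that $Y=X_n$ outside the event $\{L(1+\sup_t|Y(t)|^l)>n^{1/2}\}$, whose probability is at most $C_kn^{-k}$ for every $k$. Also $\sup_t|X_n(t)|=O(n^\alpha)$ by \eqref{taming} and Gronwall's lemma. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Put
\[
\Gamma=1+\sup_{t\le T}|X(t)|+\sup_{t\le T}|X_n(t)|,\qquad \chi=X-X_n,\qquad \chi^*(t)=\sup_{s\le t}|\chi(s)| .
\]
From now on we work under the following condition, with $\alpha\in(0,\infty]$.

\medskip
\noindent\textbf{S.} Condition \textbf{A-1} holds, $X$ is a solution, and $\Gamma=O(1)$. There are $L,l\ge1$ and $N\in\mathbb L^2$, $N\ge1$, such that $|\sigma(t,x)-\sigma(t,y)|^2\le L|x-y|^2$ and
\[
|b(t,x)|\le N(t)(1+|x|^l),\qquad (x-y)(b(t,x)-b(t,y))\le N(t)|x-y|^2 .
\]

We also fix a number $G\ge1$, which may depend on $n$, such that
\begin{equation}\label{G}
\int_0^TN(t)\one_{\{N(t)>G\}}\,dt\le h .
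\end{equation}
Constants will not depend on $G$. Under the hypotheses of Theorems \ref{mainthm} and \ref{measthm}, the two lemmas above give \textbf{S} with $N\equiv L$, and we take $G=L$. The general form is needed only for Corollary \ref{maincor}.

\begin{lemma}\label{osc}
Assume \textbf{S}. If $\tau\le\tau'\le T$ are stopping times and $\tau'-\tau=O(r)$, then the oscillations of $X$ and $X_n$ over $[\tau,\tau']$ are $O(r^{1/2})$.
\end{lemma}

\begin{proof}
The drift integrals are at most $2\Gamma^l\|N\|_{\mathbb L^2}(\tau'-\tau)^{1/2}$. The stochastic integrals have quadratic variation at most $K\Gamma^2(\tau'-\tau)$, so BDG applies.
\end{proof}

\section{Proof of Main Result}

The first lemma is the comparison with the midpoint. It is the only place in the error analysis where the one-sided Lipschitz condition is used. Recall that $B$ is the drift of $X$.

\begin{lemma}\label{midpoint}
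Assume \textbf{S}, and let $h\le r\le2(T\vee1)$. Let $\tau^-\le\tau\le\tau'\le T$ be stopping times with $\tau'-\tau^-=O(r)$ and with $\tau^-\le\kappa(\tau)$ on $\{\tau<T\}$. Let $\eta=O(r)$ be a nonnegative random variable, and set
\[
M(t)=\int_\tau^t\sigma(u,X(\tau))\,dW(u),\qquad Z(t)=\tfrac12\big(X(\tau)+X_n(\tau)\big)+M(t).
\]
There is a nonnegative $\rho=O(G^2r)$ such that almost surely, for almost every $t\in[\tau,\tau']$ with $N(t)\le G$ and for all $z\in\R^d$, the following hold.
\begin{enumerate}
\item[(a)] If $|z-Z(t)|\le\eta$, then
\[
\chi(t)B(t)\le\chi(\tau)b(t,z)+2N(t)|\chi(\tau)|^2+\rho .
\]
\item[(b)] If $\kappa(t)\ge\tau$ and $|z-Z(\kappa(t))|\le\eta$, then
\[
-\chi(t)b(t,X_n(\kappa(t)))\le-\chi(\tau)b(t,z)+2N(t)|\chi(\tau)|^2+\rho .
\]
\end{enumerate}
If \textbf{A-6} holds and $N\equiv G=L$, then $b(t,z)$ may be replaced by $b(\tau,z)$ in (a) and (b).
\end{lemma}

\begin{proof}
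Write $e=\chi(\tau)$ and
\[
\Delta=\sup_{\tau\le t\le\tau'}\Big(|X(t)-X(\tau)-M(t)|+|X_n(t)-X_n(\tau)-M(t)|\Big).
\]
By \eqref{G}, the drift integrals contribute at most $4\Gamma^l(G(\tau'-\tau)+h)=O(Gr)$ to $\Delta$. The stochastic integrals contribute through the three integrands
\begin{gather*}
\sigma(u,X(u))-\sigma(u,X(\tau)),\qquad \sigma(u,X_n(\kappa(u)))-\sigma(u,X_n(\tau)),\\
\sigma(u,X_n(\tau))-\sigma(u,X(\tau)).
\end{gather*}
By Lemma \ref{osc} on $[\tau^-,\tau']$, the suprema of the first two are $O(r^{1/2})$, so by BDG their integrals are $O(r)$. The third is the $\F_\tau$-measurable factor $|e|$ times an integrand bounded by $L^{1/2}$. Consequently
\begin{equation}\label{Delta}
\Delta\le|e|\,O(r^{1/2})+O(Gr).
\end{equation}
Let $w=\Gamma+\sup_{[\tau,\tau']}|M|+\eta$. Then $w=O(1)$, $\Delta+\eta\le4w$ and $|\chi(t)-e|\le\Delta$. In both (a) and (b) we have $|z|\le w$.

For (a), put $\delta=X(t)-z-e/2$. Since $X(t)-Z(t)-e/2=X(t)-X(\tau)-M(t)$, we have $|\delta|\le\Delta+\eta$. Now
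\[
\chi(t)B(t)-e\,b(t,z)=(\chi(t)-e)B(t)+2(X(t)-z)(B(t)-b(t,z))-2\delta(B(t)-b(t,z)).
\]
The middle term is at most $2N(t)|e/2+\delta|^2\le N(t)|e|^2+4G|\delta|^2$. The vectors $B(t)$ and $b(t,z)$ have norm at most $2Gw^l$. By \eqref{Delta}, the whole expression is therefore at most
\[
N(t)|e|^2+CGw^l(\Delta+\eta)\le N(t)|e|^2+|e|\,O(Gr^{1/2})+O(G^2r).
\]
Young's inequality and $N\ge1$ give (a).

For (b), put $y=X_n(\kappa(t))$ and $\delta=z-y-e/2$. Again $|\delta|\le\Delta+\eta$, and the same estimates apply to
\[
e\,b(t,z)-\chi(t)b(t,y)=(e-\chi(t))b(t,y)+2(z-y)(b(t,z)-b(t,y))-2\delta(b(t,z)-b(t,y)).
\]
Finally, if $b(t,z)$ is replaced by $b(\tau,z)$ in these two identities, then by \textbf{A-6} the bound on each middle term increases by at most $6Lw^l(\tau'-\tau)=O(r)$.
\end{proof}

Set
\[
\beta(s)=\big(B(s)-b(s,X_n(\kappa(s)))\big)\one_{\{N(s)\le G\}} .
\]

\begin{lemma}\label{gronwall}
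Assume \textbf{S}, and let $a>0$. Suppose that almost surely, for all $t\le T$,
\[
\int_0^t\chi(s)\beta(s)\,ds\le4\int_0^tN(s)\chi^*(s)^2\,ds+H,
\]
where $\|H\|_q\le C_q\big(a^2+a\|\chi^*(T)\|_{2q}\big)$ for every $q\ge2$. Then $\chi^*(T)=O(a+h^{1/2}+n^{-\alpha})$.
\end{lemma}

\begin{proof}
Put $\bar a=a+h^{1/2}+n^{-\alpha}$ and $\varsigma(s)=\sigma(s,X(s))-\sigma(s,X_n(\kappa(s)))$. By Lemma \ref{osc}, $|\varsigma(s)|^2\le2L|\chi(s)|^2+O(h)$. By \eqref{taming} and \eqref{G}, the drift of $\chi$ differs from $\beta$ by a process whose norm has time integral $O(n^{-\alpha}+h)$. It\^o's formula thus gives
\begin{align*}
\chi^*(t)^2\le{}&8\int_0^tN(s)\chi^*(s)^2ds+2|H|+\chi^*(T)\,O(\bar a)\\
&+\int_0^t|\varsigma(s)|^2ds+2\sup_{u\le t}\Big|\int_0^u\chi(s)\varsigma(s)\,dW(s)\Big| .
\end{align*}
Let $f(t)=\|\chi^*(t)^2\|_q$, which is finite. By BDG and Young's inequality, the last term has $\mathcal L^q$ norm at most $\frac12f(t)+C\int_0^t\||\varsigma(s)|^2\|_q\,ds$. Hence
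\[
f(t)\le C\int_0^tN(s)f(s)\,ds+C\big(\bar a^2+\bar af(T)^{1/2}\big).
\]
Gronwall's lemma yields $f(T)\le C(\bar a^2+\bar af(T)^{1/2})$, and so $f(T)\le C\bar a^2$.
\end{proof}

We now construct the random blocks. On an extension of the probability space, let $(U_i,V_i)_{i\ge1}$ be independent, uniformly distributed on $[1,2]\times[0,1]$, and independent of $\F$. For the rest of this section we adjoin them to $\F_0$. Then $W$ is still a Wiener martingale, and the preceding lemmas apply in the larger filtration. Put $S_0=0$, $S_i=h(U_1+\dots+U_i)$ and
\[
W_i(u)=h^{-1/2}\big(W(S_{i-1}+hu)-W(S_{i-1})\big),\qquad0\le u\le U_i .
\]
Let $p_u$ be the density of the normal law $\mathcal N(0,u\,\Id)$ on $\R^m$. Call the index $i$ \emph{accepted} if
\[
V_i\,p_{U_i}(W_i(U_i))\le2^{-m/2}p_1(W_i(U_i)).
\]
Since $2^{-m/2}p_1\le p_u$ for $1\le u\le2$,
\begin{equation}\label{split}
\mathbb P\big(U_i\in du,\ W_i(U_i)\in dx,\ i\text{ accepted}\big)=2^{-m/2}\one_{[1,2]}(u)\,p_1(x)\,du\,dx .
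\end{equation}
Thus, given acceptance, the duration $U_i$ is uniform and independent of the increment $W_i(U_i)$.

Let $\nu_1<\nu_2<\cdots$ be the accepted indices, and let $\nu_0=0$. Define the stopping times $\tau_j=S_{\nu_j}$, with $\tau_{-1}=\tau_{-2}=0$, and the block lengths $\theta_j=\tau_{j+1}-\tau_j$ for $j\ge0$. Let $\mathcal K_i$ be generated by $(U_k,V_k)_{k\le i}$ and by the paths of $W$, $X(\cdot\wedge T)$ and $X_n(\cdot\wedge T)$ stopped at $S_i$. Conditioning on the $U_k$ and $V_k$ shows that the triple $(U_{i+1},V_{i+1},W_{i+1})$ is independent of $\mathcal K_i$, with a law that does not depend on $i$.

Put $\mathcal H_j=\mathcal K_{\nu_j}$. The \emph{$j$-th cycle} is the list of triples with $\nu_{j-1}<i\le\nu_j$. It is $\mathcal H_j$-measurable and independent of $\mathcal H_{j-1}$. Its number of triples is geometric with parameter $2^{-m/2}$. In particular,
\begin{equation}\label{theta}
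\theta_j\ge h,\qquad\theta_j=O(h).
\end{equation}

\begin{lemma}\label{unbiased}
Let $j\ge1$. Let $f:\Omega\times\R^m\to\R$ be $\mathcal H_{j-1}\otimes\mathcal B(\R^m)$-measurable, with $|f(x)|\le\xi(1+|x|^l)$ for a random variable $\xi$ that has all moments. Then
\[
\E\Big[\int_{\tau_j}^{\tau_{j+1}}f\big(W(t)-W(\tau_{j-1})\big)\,dt-h\sum_{k:\ \tau_j\le kh<\tau_{j+1}}f\big(W(kh)-W(\tau_{j-1})\big)\ \Big|\ \mathcal H_{j-1}\Big]=0 .
\]
\end{lemma}

\begin{proof}
Let $Y=W(\tau_j)-W(\tau_{j-1})$, and let $u_0\in[0,h)$ be the distance from $\tau_j$ to the first point of $h\mathbb Z$ in $[\tau_j,\infty)$. Condition on $\mathcal H_{j-1}$ and on the number and values of the rejected triples in the $j$-th cycle. The last triple of the cycle then has the law of a triple conditioned on acceptance. Moreover, $\tau_j$ is a constant plus $hU_{\nu_j}$, and $Y$ is a constant plus $h^{1/2}W_{\nu_j}(U_{\nu_j})$. By \eqref{split}, $u_0$ is therefore uniform on $[0,h)$ and independent of the $\sigma$-algebra generated by $\mathcal H_{j-1}$ and $Y$.

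The $(j+1)$-th cycle is independent of $\mathcal H_j$. Hence $u_0$ is also independent of the $\sigma$-algebra $\mathcal A$ generated by $\mathcal H_{j-1}$, $Y$ and that cycle. The random function
\[
F(u)=f\big(Y+W(\tau_j+u)-W(\tau_j)\big)\one_{\{u<\theta_j\}},\qquad u\ge0,
\]
is $\mathcal A$-measurable. The expression in the lemma equals $\int_0^\infty F(u)\,du-h\sum_{k\ge0}F(u_0+kh)$. It is integrable, and its average over $u_0\in[0,h)$ is zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainthm}}]
We use only \textbf{S}, with $N\equiv G=L$, and \textbf{A-6}. Let $J=[nT]+1$, so that $\tau_J>T$ by \eqref{theta}. For $j\ge0$ put $t_j=\tau_{j-1}\wedge T$. For $t\in[\tau_j,\tau_{j+1})$ define
\begin{align*}
z_j(t)&=\tfrac12\big(X(t_j)+X_n(t_j)\big)+\sigma(t_j,X(t_j))\big(W(t)-W(\tau_{j-1})\big),\\
\Phi(t)&=\chi(t_j)\,b(t_j,z_j(t)).
\end{align*}
On $[0,\tau_1)$ we have $\Phi=0$, because $\chi(0)=0$.

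Apply Lemma \ref{midpoint} with $r=h$, with $(\tau^-,\tau,\tau')=(\tau_{j-2}\wedge T,\ t_j,\ \tau_{j+2}\wedge T)$, and with
\[
\eta=\sup_{\tau\le t\le\tau'}\Big|\int_\tau^t\big(\sigma(u,X(\tau))-\sigma(\tau,X(\tau))\big)\,dW(u)\Big| .
\]
The conditions on the stopping times follow from \eqref{theta}, and $\eta=O(h)$ by \textbf{A-6} and BDG. Note also that $\kappa(t)<\tau_{j+1}$ implies $t<\tau_{j+2}$. We obtain $\rho_j=O(h)$ such that, for almost every $t\le T$,
\begin{align*}
\chi(t)B(t)&\le\Phi(t)+2L\chi^*(t)^2+\rho_j&&\text{if }t\in[\tau_j,\tau_{j+1}),\\
-\chi(t)b(t,X_n(\kappa(t)))&\le-\Phi(\kappa(t))+2L\chi^*(t)^2+\rho_j&&\text{if }\kappa(t)\in[\tau_j,\tau_{j+1}).
\end{align*}
These two sets of times have measure at most $\theta_j$ and $\theta_j+h\le2\theta_j$, respectively. Therefore
\begin{equation}\label{reduction}
\int_0^t\chi\beta\,ds\le4L\int_0^t\chi^*(s)^2ds+3\sum_{j<J}\theta_j\rho_j+\int_0^t\big(\Phi(s)-\Phi(\kappa(s))\big)\,ds .
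\end{equation}
The sum is $O(Jh^2)=O(h)$.

It remains to bound the last integral. Let
\[
D_j=\int_{\tau_j}^{\tau_{j+1}}\Phi(s)\,ds-h\sum_{k:\ \tau_j\le kh<\tau_{j+1}}\Phi(kh),\qquad w_j=L\Big(1+\sup_{\tau_j\le t<\tau_{j+1}}|z_j(t)|^l\Big),
\]
and let $\Theta=(\sum_{j<J}\theta_j^2w_j^2)^{1/2}$. Then $w_j=O(1)$, $\Theta=O(h^{1/2})$ and $|D_j|\le3\theta_jw_j\chi^*(T)$. For $t\le T$,
\[
\int_0^t\Phi(\kappa(s))\,ds=h\sum_{0\le kh\le t}\Phi(kh)-(\kappa(t)+h-t)\,\Phi(\kappa(t)).
\]
If $t\in[\tau_i,\tau_{i+1})$, we bound the incomplete block and the last term directly, and find
\[
\Big|\int_0^t\big(\Phi(s)-\Phi(\kappa(s))\big)\,ds-\sum_{j<i}D_j\Big|\le4\,\Theta\,\chi^*(T).
\]
The variable $D_j$ is $\mathcal H_{j+1}$-measurable, $D_0=0$, and $\E[D_j\,|\,\mathcal H_{j-1}]=0$ for $j\ge1$ by Lemma \ref{unbiased}. So the terms with even $j$ form a martingale difference sequence, and so do those with odd $j$. The discrete BDG inequality gives, for $q\ge2$,
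\[
\Big\|\max_{i\le J}\Big|\sum_{j<i}D_j\Big|\Big\|_q\le C_q\|\Theta\,\chi^*(T)\|_q\le C_qh^{1/2}\|\chi^*(T)\|_{2q}.
\]
By \eqref{reduction}, Lemma \ref{gronwall} applies with $a=h^{1/2}$. Hence $\chi^*(T)=O(n^{-1/2}+n^{-\alpha})$.
\end{proof}

\section{Rate of Convergence without Time Regularity}

Without \textbf{A-6}, the drift at time $t$ can only be compared with the drift at the same time $t$. We therefore couple, for each fixed $t$, the positions of the midpoint process at the times $t$ and $\kappa(t)$. We need one fact about Gaussian densities.

\begin{lemma}\label{gauss}
Let $g$ and $g'$ be Gaussian densities on $\R^k$ with the same mean and with positive definite covariances $\Sigma\ge\Sigma'$. Let $\delta=\log\det\Sigma-\log\det\Sigma'$. If $Y$ has density $g$ or $g'$, then
\[
\big\|\,1\wedge|\log(g'/g)(Y)|\,\big\|_q\le C_q\,\delta\qquad(q\ge1),
\]
where $C_q$ depends only on $q$.
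\end{lemma}

\begin{proof}
We may assume $\delta\le1$. After an affine change of variables, the mean is $0$, $\Sigma'=\Id$ and $\Sigma=\operatorname{diag}(e^{\delta_i})$, with $\delta_i\ge0$ and $\sum_i\delta_i=\delta$. Then
\[
|\log(g'/g)(y)|=\tfrac12\Big|\sum_i\big(\delta_i-(1-e^{-\delta_i})y_i^2\big)\Big|\le\tfrac12\sum_i\delta_i(1+y_i^2).
\]
Each $Y_i$ is centred Gaussian with variance at most $e$. Minkowski's inequality gives the claim.
\end{proof}

\begin{proposition}\label{general}
Under \textbf{S} and \eqref{G}, for $n\ge2$, we have $\chi^*(T)=O(n^{-\alpha}+Gn^{-1/2}\log n)$.
\end{proposition}

\begin{proof}
Put $r_i=2^ih$, and let $I$ be the least positive integer with $r_I>T$. Then $I\le C\log n$ and $r_I\le2(T\vee1)$. For $0\le i\le I$, the \emph{cells of level $i$} are the nonempty sets $[kr_i,(k+1)r_i)\cap[0,T]$, $k\ge0$. There are at most $C/r_i$ of them. Let $\xi_0,\dots,\xi_I$ be independent standard Gaussian vectors in $\R^d$, independent of $\F$. They are not adjoined to the filtration. We write $\E^\xi$ for integration over these vectors only.

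\smallskip
\emph{Step 1: the coupling.} Fix $t\in[0,T]$. Let $s_i$ be the left endpoint of the cell of level $i$ that contains $t$, so that $\kappa(t)=s_0\ge s_1\ge\dots\ge s_I=0$. For $u\in[s_i,T]$ put
\[
Z_i(u)=\tfrac12\big(X(s_i)+X_n(s_i)\big)+\int_{s_i}^u\sigma(v,X(s_i))\,dW(v)+r_i\xi_i ,
\]
and let $\zeta(u)=(Z_0(u),\dots,Z_I(u))$ for $u\ge s_0$.

Given $\F_{s_i}$, the vector $(Z_i(u),\dots,Z_I(u))$ is Gaussian for each $u\ge s_i$. Its mean does not depend on $u$, and its covariance is
\[
\Sigma_i(u)=D^2+\int_{s_i}^uP(v)P(v)^T\,dv .
\]
Here $D$ is block diagonal with blocks $r_k\Id$, and $P(v)$ is the column of blocks $\sigma(v,X(s_k))$, for $i\le k\le I$. Let $g_{i,u}$ be its conditional density. Define functions of $z=(z_0,\dots,z_I)$ by $\ell_I=1$ and
\[
\ell_i(z)=\frac{g_{i,\kappa(t)}(z_i,\dots,z_I)}{g_{i,t}(z_i,\dots,z_I)}\qquad(0\le i<I),
\]
\[
a_i=\prod_{k=i}^{I-1}\Big(1\wedge\frac{\ell_k}{\ell_{k+1}}\Big),\qquad a_i'=\prod_{k=i}^{I-1}\Big(1\wedge\frac{\ell_{k+1}}{\ell_k}\Big)\qquad(0\le i\le I).
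\]
Set also $a_{-1}=a'_{-1}=0$. For $i\ge0$, both $a_i$ and $a_i'$ are $\F_{s_i}$-measurable functions of $(z_i,\dots,z_I)$, and $a_i=\ell_ia_i'$. For $0\le i<I$ this says $a_ig_{i,t}=a_i'g_{i,\kappa(t)}$. Hence, for any $\F_{s_i}$-measurable function $f$ of $(z_i,\dots,z_I)$ with polynomial growth,
\begin{equation}\label{match}
\E\big[(a_if)(\zeta(t))\,\big|\,\F_{s_i}\big]=\E\big[(a_i'f)(\zeta(\kappa(t)))\,\big|\,\F_{s_i}\big].
\end{equation}

For $0\le i\le I$, define the weights
\[
\lambda_i(t)=(a_i-a_{i-1})(\zeta(t)),\qquad\lambda_i'(t)=(a_i'-a_{i-1}')(\zeta(\kappa(t))).
\]
They are nonnegative, and $\sum_i\lambda_i=\sum_i\lambda_i'=1$. Put
\[
\Psi_i(t)=\one_{\{N(t)\le G\}}\,\chi(s_i)\Big(\lambda_i(t)\,b(t,Z_i(t))-\lambda_i'(t)\,b(t,Z_i(\kappa(t)))\Big).
\]
Then
\begin{equation}\label{centred}
\E[\Psi_i(t)\,|\,\F_{s_i}]=0\qquad(0\le i\le I).
\end{equation}
Indeed, $\Psi_I=0$ because $\chi(0)=0$. For $i<I$, apply \eqref{match} to $f(z)=\chi(s_i)b(t,z_i)$ at level $i$ and, if $i\ge1$, also at level $i-1$, using $\F_{s_i}\subset\F_{s_{i-1}}$.

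\smallskip
\emph{Step 2: the size of the weights.} We claim that, for every cell $Q$ of level $i$,
\begin{equation}\label{Lambda}
\Lambda_Q:=\int_Q\big(\lambda_i(t)+\lambda_i'(t)\big)\,dt=O(h\log n).
\end{equation}
For $i=0$ we have $\Lambda_Q\le2h$. For $i\ge1$, both $a_i-a_{i-1}$ and $a_i'-a'_{i-1}$ are at most $1\wedge|\log(\ell_{i-1}/\ell_i)|$. Thus $\lambda_i+\lambda_i'\le\varepsilon_{i-1}+\varepsilon_i$, where
\[
\varepsilon_i(t)=\big(1\wedge|\log\ell_i(\zeta(t))|\big)+\big(1\wedge|\log\ell_i(\zeta(\kappa(t)))|\big).
\]
Note that $\varepsilon_I=0$, and that a cell of level $i$ consists of at most two cells of level $i-1$. So it suffices to show $\int_Q\varepsilon_i\,dt=O(h\log n)$ for each cell $Q$ of level $i<I$.

Let $s\le s'$ be the endpoints of $Q$. For $k\ge i$ the point $s_k$ is the same for all $t\in Q$. Hence $\psi(u)=\log\det\Sigma_i(u)$ is one nondecreasing $\F_s$-measurable function on $[s,s']$. By Lemma \ref{gauss} and the conditional Minkowski inequality,
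\[
\E\Big[\Big(\int_Q\varepsilon_i\,dt\Big)^q\,\Big|\,\F_s\Big]^{1/q}\le C_q\int_Q\big(\psi(t)-\psi(\kappa(t))\big)\,dt\le C_q\,h\,\big(\psi(s')-\psi(s)\big).
\]
Write $D^{-1}P=P_1+P_2$, where the blocks of $P_1$ are $r_k^{-1}\sigma(v,X(s))$ and the blocks of $P_2$ are $r_k^{-1}(\sigma(v,X(s_k))-\sigma(v,X(s)))$. Put $A_1=2\int_s^{s'}P_1P_1^T\,dv$ and $A_2=2\int_s^{s'}P_2P_2^T\,dv$. The range of $A_1$ lies in $\{(r_k^{-1}x)_{k\ge i}:x\in\R^d\}$, so its rank is at most $d$. Therefore
\begin{align*}
\psi(s')-\psi(s)&\le\log\det(\Id+A_1+A_2)\le\log\det(\Id+A_1)+\tr A_2\\
&\le d\log(1+\tr A_1)+\tr A_2 .
\end{align*}
By \textbf{A-1}, $\tr A_1\le2K\Gamma^2r_i\sum_{k\ge i}r_k^{-2}\le Cn\Gamma^2$. Since $0\le s-s_k\le r_k$, Lemma \ref{osc} gives
\[
\tr A_2\le2Lr_i\sum_{k=i}^Ir_k^{-2}|X(s_k)-X(s)|^2=O\Big(\sum_{k\ge i}r_i/r_k\Big)=O(1).
\]
So $\psi(s')-\psi(s)=O(\log n)$, which proves \eqref{Lambda}.

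\smallskip
\emph{Step 3: conclusion.} On each cell $Q$ of level $i$, with endpoints $s\le s'$, apply Lemma \ref{midpoint} with $\tau^-=\tau=s$, $\tau'=s'$, $r=r_i$ and $\eta=r_i|\xi_i|$. This gives $\rho_Q=O(G^2r_i)$. Multiply (a), with $z=Z_i(t)$, by $\lambda_i(t)$. Multiply (b), with $z=Z_i(\kappa(t))$, by $\lambda_i'(t)$. Sum over $i$, integrate in time and apply $\E^\xi$. The result is
\begin{equation}\label{final}
\int_0^t\chi\beta\,du\le4\int_0^tN(u)\chi^*(u)^2du+\sum_Q\E^\xi[\Lambda_Q\rho_Q]+\sum_{i=0}^I\int_0^t\E^\xi\Psi_i(u)\,du ,
\end{equation}
where the first sum is over the cells of all levels. By \eqref{Lambda} and Jensen's inequality, each level contributes $O(r_i^{-1}\cdot h\log n\cdot G^2r_i)$ to that sum. It is therefore $O(G^2h\log^2n)$.

For a cell $Q$ of level $i$, the variable $\int_Q\E^\xi\Psi_i\,du$ is $\F_{s'}$-measurable. By \eqref{centred}, its conditional mean given $\F_s$ is zero. Furthermore,
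\[
\int_Q|\E^\xi\Psi_i|\,du\le\chi^*(T)\,\Theta_Q,\qquad\Theta_Q:=G\,\E^\xi\Big[\Lambda_Q\Big(1+\sup_Q|Z_i|^l\Big)\Big]=O(Gh\log n).
\]
Use the discrete BDG inequality for the complete cells of level $i$, and the last bound for the incomplete cell. For $q\ge2$ this gives
\begin{align*}
\Big\|\sup_{t\le T}\Big|\int_0^t\E^\xi\Psi_i\,du\Big|\Big\|_q&\le C_q\Big\|\chi^*(T)\Big(\sum_{Q\text{ of level }i}\Theta_Q^2\Big)^{1/2}\Big\|_q\\
&\le C_q\,2^{-i/2}Gh^{1/2}\log n\;\|\chi^*(T)\|_{2q}.
\end{align*}
These bounds are summable in $i$. By \eqref{final}, Lemma \ref{gronwall} applies with $a=Gh^{1/2}\log n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{measthm}}]
Apply Proposition \ref{general} with $N\equiv G=L$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{maincor}}]
Choose $\gamma'$ with $\gamma<\gamma'<\min(\alpha,1/2)$, and $q\ge2$ with $1/(q-1)<1/2-\gamma'$. Fix an integer $R\ge2$, and take $N\in\mathbb L^q$ in \eqref{cutoff}. Let $X^R$ and $X_n^R$ be the solution and the scheme \eqref{tem} for $(b^R,\sigma^R)$. Since $|b^R|\le N$ and $\sigma^R$ is bounded, \textbf{S} holds for every $\alpha\in(0,\infty]$. Condition \eqref{G} holds with
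\[
G=1\vee\Big(n\int_0^TN(t)^q\,dt\Big)^{1/(q-1)}.
\]
Proposition \ref{general} gives $e_n^R:=\sup_{t\le T}|X^R(t)-X^R_n(t)|=O(n^{-\gamma'})$. By Markov's inequality with a large exponent and the Borel--Cantelli lemma, $n^\gamma e_n^R\to0$ almost surely.

Let $\Omega_R=\{\sup_{t\le T}|X(t)|<R-1\}$. On $\Omega_R$ we have $X=X^R$. On $\Omega_R\cap\{e_n^R<1\}$ the scheme $X_n^R$ stays in the ball of radius $R$, so $X_n=X_n^R$ by induction over the steps. Since $\mathbb P(\Omega_R)\to1$, the first assertion follows.

If the coefficients do not depend on $t$, then $N$ can be taken constant, and $(b^R,\sigma^R)$ satisfies \textbf{A-6}. The proof of Theorem \ref{mainthm} then gives $e_n^R=O(n^{-\min(\alpha,1/2)})$, also for $\alpha=\infty$. The same localisation proves the second assertion.
\end{proof}

\end{document}
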